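\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,xspace}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\Refill}{\textnormal{\texttt{Refill}}\xspace}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Logarithmic Comparison-Based Query Bound\\ for PROP1 and $\frac12$-MMS Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents with additive valuations over $m$ indivisible goods, where an algorithm can only ask an agent to compare two bundles.
Bu, Li, Liu, Song, and Tao proved that $O(n^4\log m)$ queries and time suffice to find an allocation that is both \emph{proportional up to one good} (PROP1) and a $\frac12$-approximation of the \emph{maximin share} (MMS).
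We give a short, self-contained proof of their theorem.
The earlier proofs combine an algorithm for envy-freeness up to one good under identical valuations, a separate oracle for testing bundles, and further arguments for the maximin share.
We replace these by one greedy subroutine and one counting lemma.
The resulting algorithm makes $O(n^3\log n\log m)$ queries and runs in $O(n^4\log m)$ time.
\end{abstract}

\section{Introduction}

A basic task in \emph{fair division}~\cite{Ste48} is to split a set of goods among agents who disagree about their values.
When the goods are numerous, collecting all these values may be the most expensive part of the task, and one would like to ask the agents as little as possible.

\paragraph{Comparison-based queries.}
In the model of Bu, Li, Liu, Song, and Tao~\cite{BLLST24}, the algorithm never sees a number.
It shows an agent two bundles and learns which is better for her, with ties resolved arbitrarily.
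The model is too weak even to decide whether a given bundle is worth a $1/n$ fraction of the total~\cite{BLLST24}.

\paragraph{Fairness criteria.}
Indivisibility may prevent the agents from all receiving such a fraction, and two relaxations are standard.
\emph{Proportionality up to one good} (PROP1)~\cite{CFS17} allows each agent to fall short by a single good.
The \emph{maximin share} (MMS)~\cite{Bud11} lowers her target to what she could secure by forming $n$ bundles and choosing last.
This target is not always attainable~\cite{KPW18}, so one asks for a fraction of it.
Neither PROP1 nor $\frac12$-MMS implies the other.

\paragraph{Sublinear complexity in goods.}
The main theorem of~\cite{BLLST24} states that both guarantees can be met at once with $O(n^4\log m)$ queries and time.
The same paper shows that $\Omega(\log m)$ queries are needed for fixed $n$.
Yamagata and Sumita~\cite{YS26} later reduced the number of queries to $O(n^3\log m)$.

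\subsection{Our Results and Technical Overviews}

We give a simpler proof of the main theorem of~\cite{BLLST24}, including its running time (Theorem~\ref{thm:main}).
Our query bound, $O(n^3\log n\log m)$, is better than the original one and a factor $\log n$ worse than that of~\cite{YS26}.
The proof uses no outside result beyond binary heaps and the computation of a maximum bipartite matching.

Both earlier proofs are \emph{lone-divider} arguments, and so is ours.
One agent divides the remaining goods, the others test the bundles, and a matching decides who is served in this round.
The work lies in carrying out the division and the tests with comparisons.
\begin{itemize}
\item In~\cite{BLLST24}, the divider computes a partition that is envy-free up to one good (EF1), by a five-step procedure that involves a moving knife, exchanges of goods, and the envy graph.
A separate oracle tests the bundles.
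A repartitioning lemma and an induction over recursive calls protect the maximin share.
\item In~\cite{YS26}, an EF1 partition is computed by a scaling algorithm that repairs its witnesses at every level.
The factor $\frac12$ comes from a second algorithm, which detects the valuable goods, allocates them first, and reruns a modified scaling algorithm that keeps them in place.
The oracle of~\cite{BLLST24} is still needed for some of the tests.
\end{itemize}

Our observation is that no EF1 partition is needed, and that one greedy subroutine can do both the dividing and the testing.
The subroutine, \Refill, drops blocks of goods into the currently least valuable bag, takes the last block of each bag out again, halves these blocks, and repeats.
It repairs nothing and gives valuable goods no special treatment.
In the end, every bag is either worth at most the agent's share or within one good of the worst bag.
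Adding up the bags then gives the two inequalities from which PROP1 and $\frac12$-MMS follow (Lemma~\ref{lem:refill}).

The subroutine and this lemma are our contribution, and the frame around them is borrowed.
From~\cite{BLLST24} we take the use of a lone divider in this model, the idea that a least valuable bag is safe to keep, and the rule of giving away a single good when two goods beat the bundles.
Testing a bundle by dividing its complement is suggested in their appendix.
From~\cite{YS26} we take the passage from coarse blocks to fine ones, and the device of a threshold bundle with a witness good, which settles all but one of an agent's tests in a round.
Like~\cite{Fei25,YS26}, we guarantee a fraction of the \emph{truncated proportional share} of Babaioff, Ezra, and Feige~\cite{BEF22}; it is the only quantity we track between rounds.
The matching step is due to Kuhn~\cite{Kuh67}, in the form given by Aigner-Horev and Segal-Halevi~\cite{AS22}, and the least-valuable-bag rule is Graham's list scheduling~\cite{Gra66}.

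Sect.~\ref{sec:refill} analyzes \Refill, and Sect.~\ref{sec:main} proves the theorem.

\subsection{Related Work}

\paragraph{Comparison-based query complexity.}
Lin, Liu, Tao, and Zhou obtained logarithmic bounds for chores~\cite{LLTZ26a}.
They also showed that an EF1 allocation can be found with $O(n^8\log m)$ comparisons~\cite{LLTZ26b}.
EF1 implies PROP1, but it does not imply $\frac12$-MMS.

\paragraph{Value-based query complexity.}
If agents report the values of bundles, EF1 can be achieved with $O(\log m)$ queries for up to three additive agents~\cite{OPS21}.
Dupr\'e la Tour and Igarashi~\cite{DI26} gave a polynomial-time algorithm with $O(n^5\log^2 m)$ such queries for any $n$.

\paragraph{Communication complexity.}
Feige~\cite{Fei25} achieves PROP1 together with an $\frac{n}{2n-1}$ fraction of the truncated proportional share using $O(n\log n\log m)$ bits.
His protocols ask questions that comparisons cannot answer.
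His lower bound of $\Omega(n\log\frac mn)$ bits, proved for a strict version of PROP1, applies to comparisons as well.

\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$.
The agents are $[n]$ and the goods are $M=[m]$, where we assume $n,m\ge2$.
Agent $i$ has a non-negative additive valuation $u_i$.
An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles.

\begin{definition}[Comparison query]
A query names an agent $i$ and two bundles $X,Y$, and returns one of maximum value under $u_i$.
If it returns $X$, we say that $i$ \emph{prefers} $X$ to $Y$.
\end{definition}

We only ever infer a weak inequality from an answer, so ties may be broken arbitrarily and inconsistently.
In running times, a query costs one step and its two bundles are passed by reference.

\begin{definition}[PROP1 and $\frac12$-MMS]
An allocation is \emph{PROP1} if every agent $i$ has a good $g\in M$ with $u_i(A_i\cup\{g\})\ge u_i(M)/n$.\footnote{This is equivalent to requiring $g\notin A_i$, except when $A_i=M$ and no such good exists.}
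It is \emph{$\frac12$-MMS} if $u_i(A_i)\ge\MMS_i/2$ for every $i$, where $\MMS_i$ is the maximum of $\min_j u_i(X_j)$ over all partitions $(X_1,\dots,X_n)$ of $M$.
\end{definition}

When a single agent is under discussion, we omit her index.
The following notions appear only in the analysis.

\begin{definition}[Truncated proportional share~\cite{BEF22}]
For $R\subseteq M$ and an integer $k\ge1$, let
\[
\tau(R,k)=\max\Big\{t\ge0:\ \sum_{g\in R}\min\{u(g),t\}\ge kt\Big\}.
\]
The maximum exists because the set is closed, bounded, and contains $0$.
\end{definition}

\begin{definition}[Light and acceptable bundles]
Let $\tau=\tau(R,k)$.
With respect to $(R,k)$, a bundle $B$ is \emph{light} if $|B|\le1$ or $u(B)\le\tau$.
It is \emph{acceptable} if $u(B)\ge\tau/2$ and $u(B\cup\{g\})\ge\tau$ for some $g\in M$.
\end{definition}

The next lemma collects standard properties of the share.
It says in particular that an agent can afford to lose light bundles, and is content with an acceptable one.

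\begin{lemma}\label{lem:share}
The following hold for every agent.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item A least valuable one of $k$ disjoint subsets of $R$ is worth at most $\tau(R,k)$.
\item If $R'$ arises from $R$ by deleting $r<k$ bundles that are light for $(R,k)$, then $\tau(R',k-r)\ge\tau(R,k)$.
\item A bundle that is acceptable for $(M,n)$ meets the agent's PROP1 and $\frac12$-MMS conditions.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $t$ is the least value, each of the $k$ subsets contributes at least $t$ to $\sum_{g\in R}\min\{u(g),t\}$.

(b) For $t=\tau(R,k)$, each light bundle contributes at most $t$ to this sum, so at least $(k-r)t$ remains.

(c) By (a), $\MMS\le\tau(M,n)$, which gives $\frac12$-MMS.
If some good is worth at least $u(M)/n$, then every bundle meets the PROP1 condition.
Otherwise, nothing is truncated at $t=u(M)/n$, so $\tau(M,n)\ge u(M)/n$ and PROP1 follows from acceptability.
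\end{proof}

\section{Subroutine for Dividing the Goods}\label{sec:refill}

Algorithm~\ref{alg:refill} splits a set $R\subseteq M$ into $k\le n$ bags by querying one agent.
Let $h=\lceil\log_2m\rceil$.
A \emph{block} is an interval of $[2^h]$.
Putting a block $I$ into a bag means adding the goods in $I\cap R$, of which there may be none.

\begin{algorithm}[h]
\caption{\Refill$(u,R,k)$}\label{alg:refill}
Start with $k$ empty bags and a pool that holds the single block $[2^h]$\;
\For{each pass $p=0,1,\dots,h$}{
  Move the blocks of the pool, one at a time, into a currently least valuable bag\;
  \If{$p<h$}{
    From each bag that received a block in this pass, take out the last block it received\;
    Cut each of these blocks in half and put the halves into the pool\;
  }
}
\Return{the bags $B_1,\dots,B_k$}\;
\end{algorithm}

The returned bags partition $R$.
Pass $p$ moves at most $2k$ blocks, each of length $2^{h-p}$.
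If we arrange the bags in a binary heap at the start of each pass, a call makes $O(n\log n\log m)$ queries.

The \emph{top} $L_j$ of bag $B_j$ is the set of goods in the last block that it received in pass $h$, or $\emptyset$ if it received no block in that pass.
Thus $|L_j|\le1$.

\begin{lemma}\label{lem:refill}
Let $\tau=\tau(R,k)$ and let $B$ be any bag returned by $\Refill(u,R,k)$.
Let $S$ and $S'$ be the most valuable and the second most valuable of the tops of the other bags, taking $\emptyset$ where there are too few bags.
Then
\[
u(B)+u(S)\ge\tau\qquad\text{and}\qquad\max\{u(B),u(S')\}\ge\tau/2 .
\]
\end{lemma}
\begin{proof}
At the start of every pass, each bag is worth at most $\tau$.
This is clear for pass $0$.
A bag that receives nothing in a pass does not change.
Any other bag, once its last block is taken out, is back in a state in which it was least valuable, and Lemma~\ref{lem:share}(a) applies.

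If $B_j$ receives a block in pass $h$, then $B_j\setminus L_j$ was a least valuable bag at some moment of that pass.
From then on the bags only grow, so $u(B_j\setminus L_j)\le u(B)$.
Write $v(X)=\sum_{g\in X}\min\{u(g),\tau\}$, so that $v\le u$.
We have shown that every bag satisfies
\begin{equation}\label{eq:bag}
v(B_j)\le\max\{\tau,\ u(B)+v(L_j)\},
\end{equation}
while the definition of $\tau$ gives $\sum_jv(B_j)=v(R)\ge k\tau$.

Suppose that $u(B)+u(S)<\tau$.
Then $v(B)<\tau$, and by~\eqref{eq:bag} every other bag has $v(B_j)\le\tau$.
Hence $v(R)<k\tau$, a contradiction.
This proves the first inequality, and also the second if $k=1$.

Suppose that $k\ge2$ and that $u(B),u(S')<\tau/2$.
By~\eqref{eq:bag} and $v(S)\le\tau$, the bag with top $S$ has $v(B_j)\le u(B)+\tau$.
By~\eqref{eq:bag} again, the remaining $k-2$ bags other than $B$ have $v(B_j)\le\tau$.
Hence $v(R)\le2u(B)+(k-1)\tau<k\tau$, again a contradiction.
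\end{proof}

\section{Query Complexity of MMS+PROP1}\label{sec:main}

Call a matching between agents and bundles \emph{envy-free} if no unmatched agent is adjacent to a matched bundle.

\paragraph{Overview of Algorithm~\ref{alg:main}.}
In each round, every remaining agent $i$ runs \Refill and notes her worst bag $T_i$.
If two tops beat this bag, she can leave with the better one.
If no agent can, one agent's bags are offered to everybody.
Agent $i$ judges an offered bundle by comparing it with $T_i$, and her best top $S_i$ is the extra good allowed by PROP1.
At most one offered bundle already contains $S_i$, and for that bundle she runs \Refill once more, on its complement.

\begin{algorithm}[ht]
\caption{Computing a PROP1 and $\frac12$-MMS allocation}\label{alg:main}
Let $Q\leftarrow[n]$ and $R\leftarrow M$\;
\While{$|Q|\ge2$}{
  Let $k\leftarrow|Q|$\;
  \ForEach{agent $i\in Q$}{
    Run $\Refill(u_i,R,k)$ and let $T_i$ be a least valuable bag\;
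    Let $S_i$ and $S_i'$ be as in Lemma~\ref{lem:refill} for the bag $B=T_i$\;
  }
  \eIf{some agent $i\in Q$ prefers $S_i'$ to $T_i$}{
    Give $S_i$ to one such agent $i$\;\label{line:single}
  }{
    Choose any $d\in Q$, let $C_1,\dots,C_k$ be her bags, and join $d$ by an edge to each of them\;
    \ForEach{agent $i\in Q\setminus\{d\}$ and bundle $C\in\{C_1,\dots,C_k\}$}{
      Join $i$ to $C$ if she prefers $C$ to $T_i$ and, in case $C\cap S_i\ne\emptyset$, also prefers $C$ to a least valuable bag $T'$ of $\Refill(u_i,R\setminus C,k-1)$\;\label{line:edge}
    }
    Find a nonempty envy-free matching and give each matched agent her bundle\;\label{line:match}
  }
  Remove the agents just served from $Q$ and their goods from $R$\;
}
If one agent remains, give her $R$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For additive valuations, Algorithm~\ref{alg:main} deterministically computes an allocation that is PROP1 and $\frac12$-MMS.
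It makes $O(n^3\log n\log m)$ comparison queries and runs in $O(n^4\log m)$ time.
\end{theorem}

We first check that Line~\ref{line:match} can be carried out.
Every bundle is adjacent to $d$, so the following known fact applies.

\begin{lemma}[\cite{Kuh67,AS22}]\label{lem:match}
In a bipartite graph with $k\ge1$ agents and $k$ bundles in which every bundle has a neighbor, a nonempty envy-free matching exists and can be found in $O(k^3)$ time.
\end{lemma}
\begin{proof}
Compute a maximum matching.
If it is perfect, it is envy-free.
Otherwise, let $I$ be the set of agents reachable by alternating paths from some fixed unmatched bundle.
The set $I$ is nonempty, and all its agents are matched because there is no augmenting path.
Every neighbor of a bundle matched into $I$ is again in $I$.
So the matching edges at $I$ form an envy-free matching.
\end{proof}

\begin{lemma}\label{lem:round}
Consider a round that starts with goods $R$ and $k$ agents.
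With respect to $(R,k)$, each bundle allocated in this round is acceptable to its recipient and light for every agent who remains.
\end{lemma}
\begin{proof}
Write $\tau_i=\tau_i(R,k)$.
By Lemma~\ref{lem:refill}, every $i\in Q$ has
\begin{equation}\label{eq:two}
u_i(T_i)+u_i(S_i)\ge\tau_i\qquad\text{and}\qquad\max\{u_i(T_i),u_i(S_i')\}\ge\tau_i/2 .
\end{equation}

If $i$ is served at Line~\ref{line:single}, then $u_i(S_i)\ge u_i(S_i')\ge u_i(T_i)$.
By~\eqref{eq:two}, $u_i(S_i\cup S_i')\ge\tau_i$ and $u_i(S_i)\ge\tau_i/2$, so $S_i$ is acceptable to her.
It is light for everybody because $|S_i|\le1$.

Otherwise, \eqref{eq:two} gives $u_i(T_i)\ge\tau_i/2$ for all $i\in Q$.
As the matching is envy-free, it suffices to show that a bundle $C$ is acceptable to each agent $i$ joined to it, and light for each other agent $i$.

\emph{Suppose that $i$ is not joined to $C$.}
Then $u_i(C)\le u_i(T_i)$ or $u_i(C)\le u_i(T')$.
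In the first case, apply Lemma~\ref{lem:share}(a) to her $k$ bags.
In the second, apply it to $C$ together with the $k-1$ bags of $R\setminus C$.
Either way, $u_i(C)\le\tau_i$.

\emph{Suppose that $i$ is joined to $C$.}
Then $u_i(C)\ge u_i(T_i)\ge\tau_i/2$, and it remains to bring $C$ up to $\tau_i$ with at most one good.
If $i=d$, then $C$ is one of her bags and Lemma~\ref{lem:refill} does this.
If $C\cap S_i=\emptyset$, then $u_i(C\cup S_i)\ge\tau_i$ by~\eqref{eq:two}.
In the remaining case, $u_i(C)\ge u_i(T')$.
We may assume that $C$ is light for $i$, since otherwise $u_i(C)>\tau_i$ already.
Lemma~\ref{lem:refill}, applied to $T'$, gives a set $S\subseteq R\setminus C$ with $|S|\le1$ such that
\[
u_i(C\cup S)\ge u_i(T')+u_i(S)\ge\tau_i(R\setminus C,k-1)\ge\tau_i ,
\]
where the last step is Lemma~\ref{lem:share}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each round serves at least one agent.
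All goods are allocated, because either the last round hands out all of $C_1,\dots,C_k$ or the last agent takes $R$.
By Lemmas~\ref{lem:round} and~\ref{lem:share}(b), the share $\tau_i(R,|Q|)$ does not decrease while agent $i$ remains in $Q$.
When she is served, her bundle is acceptable for her current share.
This follows from Lemma~\ref{lem:round}, or from $u_i(R)\ge\tau_i(R,1)$ if she is left alone at the end.
Her bundle is therefore acceptable for $(M,n)$, and Lemma~\ref{lem:share}(c) gives PROP1 and $\frac12$-MMS.

\paragraph{Query and time complexity.}
There are fewer than $n$ rounds.
In each, an agent runs \Refill at most twice, since $S_i$ meets at most one of the bundles $C_j$, and she answers $O(n)$ further queries.
This gives $O(n^3\log n\log m)$ queries in total.

Store a bag as a stack of blocks, with a reference to the set being divided.
A call of \Refill then takes $O(n\log n\log m)$ time.
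It cuts $[2^h]$ into $O(n\log m)$ blocks, which we keep in left-to-right order by replacing each halved block in place.
The bundles allocated in a round come from a single call, so $R$ can be kept as a sorted list of $O(n^2\log m)$ intervals.
One scan of this list, alongside the blocks of that call, finds the bundle $C_j$ that meets a given $S_i$, or writes down an allocated bundle and removes it from $R$.
A round needs $O(n)$ scans, $O(n)$ calls, and one matching.
It thus takes $O(n^3\log m)$ time, and the total is $O(n^4\log m)$.
\end{proof}

\section{Conclusion and Future Work}

We derived the PROP1 and $\frac12$-MMS theorem of~\cite{BLLST24} from one greedy subroutine, without computing any EF1 partition.
As in~\cite{YS26}, each agent in fact receives at least half of her truncated proportional share.
The right dependence on $n$ is still open.
In particular, it would be interesting to know whether comparisons can come close to the $O(n\log n\log m)$ bits that suffice under unrestricted communication~\cite{Fei25}.

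\end{document}
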